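\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title{The Birational Equivalence Problem\\ for the Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm is given which decides whether a second order algebraic differential equation, of any degree, is birationally equivalent to a Painlev\'e equation, and which finds the transformation. It rests on an explicit bound for the degree of the transformation, derived from the geometry of Okamoto's surfaces.
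\end{abstract}

\section{Introduction}

The Painlev\'e equations seldom appear in applications in their standard form. To recognize them is the \emph{Painlev\'e equivalence problem}, the first in Clarkson's list of open problems \cite{Cl}. In its birational form, also called the identification problem \cite{DK1,DFLS}, it asks whether a given equation can be carried into a Painlev\'e equation by a birational change of the dependent variables and a change of the independent variable.

By the work of Okamoto \cite{O} and Sakai \cite{Sa}, the possible targets fall into eight types. They are labelled by configurations of curves on rational surfaces, and they degenerate as follows:
\[
\begin{array}{ccccccccc}
P_{\rm VI}(D_4)&\to&P_{\rm V}(D_5)&\to&P_{\rm III}(D_6)&\to&P_{\rm III}(D_7)&\to&P_{\rm III}(D_8)\\
&&&\searrow&&\searrow&&\searrow&\\
&&&&P_{\rm IV}(E_6)&\to&P_{\rm II}(E_7)&\to&P_{\rm I}(E_8).
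\end{array}
\]

For point transformations the problem has been studied by means of differential invariants (see \cite{HD,KLS,Ka} and the references in \cite{Cl}). However, the transformations met in practice often involve derivatives. A familiar example is the equation
\[
(y'')^2+4(y')^3+2y'(zy'-y)=\tfrac14\beta^2,
\]
which becomes $w''=2w^3+zw+\beta-\frac12$ under $w=(2y''+\beta)/(4y')$. Special classes of such equations have been classified, for instance binomial equations of the second degree \cite{CS} and, recently, polynomial Hamiltonian systems \cite{DK2}.

The most general method so far is that of Dzhamay, Filipuk, Lig\c{e}za and Stokes \cite{DFLS,DFS}; see also \cite{FGGS}. One constructs a space of initial conditions by blowing up, and compares it with a standard one. This yields the transformation when the construction succeeds. To our knowledge, no stopping rule for an arbitrary equation and no a priori bound for the transformation have been available.

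In this paper we prove such a bound, and with it we solve the birational problem in order two. We consider a system
\begin{equation}\label{eq:sys}
x_1'=A_1/A_0,\qquad x_2'=A_2/A_0,\qquad A_i\in k[x_1,x_2],\quad \deg A_i\le d,
\end{equation}
or an equation
\begin{equation}\label{eq:eq}
\Phi(y,y',y'')=0,\qquad \Phi\in k[x_1,x_2,x_3],\quad \deg\Phi=d.
\end{equation}
Here $k$ is any differential field of characteristic zero, and $\Phi$ is absolutely irreducible and involves $x_3$. The Painlev\'e property is not assumed. We show that if an equivalence exists at all, then there is one in which the Painlev\'e transcendent is a rational function of degree at most $28d$ in case \eqref{eq:sys}, and at most $35d^4$ in case \eqref{eq:eq}. Moreover, the coefficients of every equivalence, including the new independent variable, are algebraic over $k$. The main idea is that the poles of the given equation dominate the anticanonical divisor of the unknown Okamoto surface.

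We do not treat substitutions which are not invertible, changes of the independent variable which involve the unknown function, or equations of order greater than two.

The plan is as follows. Section~\ref{s:surf} recalls what we need about Okamoto's surfaces. In Section~\ref{s:pole} the poles of the derivation are compared with the anticanonical divisor. Section~\ref{s:pic} contains some estimates in the Picard lattice. These are combined in Section~\ref{s:main} to give the main result (Theorem~\ref{thm:main}). Appendix~\ref{s:app} shows that the linear growth of the bound $28d$ cannot be improved.

It may help to look first at the equation $w_{tt}=6w^2+t$, written in some unknown coordinates. Suppose that $d/dt$ has a pole of order $\nu\ge0$ along a curve. Logarithmic derivatives have poles of order at most $\nu+1$ there. The identity
\[
6w=\frac{w_{tt}}{w_t}\cdot\frac{w_t}{w}-\frac tw
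\]
then shows, as in Clunie's lemma, that $w$ has a pole of order at most $2\nu+2$. This controls $w$ along the curves where the equation is singular. But $w$ also has poles on curves with $\nu=0$, and these cannot be read off from the equation. For equations with parameters, B\"acklund transformations can even make their degree arbitrarily large. We shall count these hidden curves by intersection theory, after choosing the B\"acklund transformation suitably.

\section{The Painlev\'e equations and their surfaces}\label{s:surf}

We use the standard forms
\begin{align*}
P_{\rm I}:\ w_{tt}&=6w^2+t,\qquad\qquad P_{\rm II}:\ w_{tt}=2w^3+tw+\alpha,\\
P_{\rm III}:\ w_{tt}&=\frac{w_t^2}{w}-\frac{w_t}{t}+\frac{\alpha w^2+\beta}{t}+\gamma w^3+\frac{\delta}{w},\\
P_{\rm IV}:\ w_{tt}&=\frac{w_t^2}{2w}+\frac32w^3+4tw^2+2(t^2-\alpha)w+\frac{\beta}{w},\\
P_{\rm V}:\ w_{tt}&=\Big(\frac1{2w}+\frac1{w-1}\Big)w_t^2-\frac{w_t}{t}
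+\frac{(w-1)^2}{t^2}\Big(\alpha w+\frac\beta w\Big)+\frac{\gamma w}{t}+\frac{\delta w(w+1)}{w-1},\\
P_{\rm VI}:\ w_{tt}&=\frac12\Big(\frac1w+\frac1{w-1}+\frac1{w-t}\Big)w_t^2
-\Big(\frac1t+\frac1{t-1}+\frac1{w-t}\Big)w_t\\
&\quad+\frac{w(w-1)(w-t)}{t^2(t-1)^2}\Big(\alpha+\frac{\beta t}{w^2}
+\frac{\gamma(t-1)}{(w-1)^2}+\frac{\delta t(t-1)}{(w-t)^2}\Big).
\end{align*}
In $P_{\rm V}$ we take $\delta=-\frac12$. In $P_{\rm III}$ we take $(\gamma,\delta)=(1,-1)$ for type $D_6$, $(\alpha,\gamma,\delta)=(1,0,-1)$ for type $D_7$, and $(\alpha,\beta,\gamma,\delta)=(1,-1,0,0)$ for type $D_8$. The other parameters are arbitrary. The omitted cases of $P_{\rm III}$ and $P_{\rm V}$ are birationally equivalent to these or are solved by quadratures \cite{Cl,OKSO}. As usual, the latter are not counted as Painlev\'e equations.

Let $K$ be an algebraically closed differential field containing $k$. Let $F=F_K$ be the field $K(x_1,x_2)$ in case \eqref{eq:sys}, and the function field of the surface $\Phi=0$ over $K$ in case \eqref{eq:eq}. The equation extends the derivation of $K$ to a derivation $\partial$ of $F$. In case \eqref{eq:eq} we have $\partial x_1=x_2$ and $\partial x_2=x_3$.

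\begin{definition}
A \emph{Painlev\'e coordinate} on $F$ is a pair $(w,t)\in F\times K$ such that $\partial t\neq0$, $F=K(w,\partial w)$, and $w$ satisfies one of the equations above, with $d/dt=(\partial t)^{-1}\partial$ and with parameters which are constants of $K$. The given equation is \emph{birationally equivalent to a Painlev\'e equation} if $F_K$ has a Painlev\'e coordinate for some $K$.
\end{definition}

Since $K$ is arbitrary, this allows transformations with any locally analytic coefficients when $k$ is a field of meromorphic functions.

A \emph{model} is a smooth projective surface over $K$ with function field $F$. We call $\partial$ \emph{regular} at a point if it preserves the local ring. We use the following known facts. For the surfaces see \cite{O,OKSO,STT,Sa}, and for the B\"acklund transformations see \cite{KNY,OKSO,Sa}.

\begin{theorem}[Okamoto, Sakai]\label{thm:OS}
For each of the eight types $R$ there is a smooth projective family $\mathcal S$ of rational surfaces. Its base has as coordinates $t$ and the root variables, which cover the space of parameters finitely. The Picard groups of the fibres are identified with one lattice of signature $(1,9)$. A Painlev\'e coordinate $(w,t)$ makes the corresponding fibre $S$ a model of $F$, and the following hold.
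\begin{enumerate}
\item[\rm(a)] The symplectic form $\omega$ is invariant under $\partial$ and has divisor $-D$, where $D=\sum m_iD_i$. The $D_i$ are smooth rational $(-2)$-curves with normal crossings. Their dual graph is the affine diagram $R^{(1)}$ with marks $m_i$, so that $D\cdot D_i=0$. The derivation $\partial$ is regular outside $D$.
\item[\rm(b)] For $P_{\rm I}$, the pair $(w,w_t)$ defines a birational morphism $S\to\PP^2$. In all other cases $w$ defines a morphism $S\to\PP^1$.
\item[\rm(c)] The orthogonal complement of the $D_i$ in $\Pic S$ is $\mathbb ZD\oplus M$, where $M$ is the negative definite lattice listed in \eqref{eq:table}. For each $\lambda\in M$ there is a B\"acklund transformation which is an isomorphism on generic fibres and pulls back classes by the translation
\[
T_\lambda(x)=x+(x\cdot D)\lambda-\big(\tfrac12(x\cdot D)\lambda^2+x\cdot\lambda\big)D .
\]
It is a product of elementary B\"acklund transformations, each of which is a birational equivalence of equations for all values of the parameters.
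\end{enumerate}
\end{theorem}

Put $\mu=\max m_i$. Let $\rho_1=\max\|\varpi_i/m_i\|^2$, where the $\varpi_i$ are the fundamental weights of $R$ and roots have squared length $2$. Let $\rho_2$ be the squared covering radius of $M$. Their values are as follows (see \cite[Chapter~4]{CSl}); $\langle4\rangle$ is generated by one vector of squared length $4$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
R&D_4&D_5&D_6&D_7&D_8&E_6&E_7&E_8\\ \hline
M&D_4&A_3&2A_1&\langle4\rangle&0&A_2&A_1&0\\
\mu&2&2&2&2&2&3&4&6\\
\rho_1&1&5/4&3/2&7/4&2&4/3&3/2&1\\
\rho_2&1&1&1&1&0&2/3&1/2&0
\end{array}
\end{equation}

\section{The poles of the derivation}\label{s:pole}

\begin{definition}
Let $v$ be the valuation of $F$ defined by an irreducible curve $\Gamma$ on some model. The \emph{pole order} $\nu(v)=\nu(\Gamma)$ is the least integer $\nu\ge0$ such that $v(\partial f)\ge-\nu$ whenever $v(f)\ge0$.
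\end{definition}

This number depends only on $v$ and $\partial$. On a given model it vanishes for all but finitely many curves. For a divisor $G$ on any model, $v(G)$ denotes the value of $v$ on a local equation of $G$ at the centre of $v$.

The next proposition is the key to the bound. It is a form of the statement that the Painlev\'e foliation has canonical singularities along $D$, in the sense of McQuillan \cite{Mc}. The poles along the $D_i$ themselves were studied in \cite{STT}. We need all valuations, so we give a full proof.

\begin{proposition}\label{prop:key}
Let $(S,D)$ be attached to a Painlev\'e coordinate. Then $v(D)\le\mu\,\nu(v)$ for every valuation $v$ as above.
\end{proposition}

\begin{proof}
Let $x$ be a local equation of $D_i$. Let $n_i\ge0$ be the least integer such that $x^{n_i}\partial$ preserves the local ring of $D_i$ and its maximal ideal. Put $N=\sum n_iD_i$ and $I=\{i:n_i\ge1\}$.

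The set $I$ is not empty, because $\partial$ has a pole on $S$. Indeed, use Theorem~\ref{thm:OS}(b). For $P_{\rm I}$ the function $w_t/w$ is regular along the line at infinity, and its derivative is not. In the other cases $w$ is regular along the horizontal curve $w_t=\infty$, and its derivative is not.

Let $s$ be a local equation of $N$ and put $\theta=s\partial$. Since $S$ is normal, $\theta$ preserves the local rings of $S$ and the ideals of all the $D_i$. For $i\in I$ we have $\theta(K)\subset(s)$, so $\theta$ induces a $K$-linear vector field on $D_i$. These local fields form a section $\tau_i$ of $T_{D_i}\otimes\OO(N)$. It vanishes at the $c_i$ corners where $D_i$ meets other components.

\emph{The section $\tau_i$ is not zero.} In local coordinates $x,y$ write $\omega=\psi\,dx\wedge dy$. The invariance of $\omega$ means
\begin{equation}\label{eq:div}
\partial\psi/\psi+(\partial x)_x+(\partial y)_y=0 .
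\end{equation}
Near a general point of $D_i=\{x=0\}$ we may write $s=x^{n_i}$, $\psi=ux^{-m_i}$ with $u$ a unit, $\theta x=ax$ and $\theta y=b$. Multiplying \eqref{eq:div} by $s$ gives
\[
\theta u/u+(1-m_i-n_i)a+xa_x+b_y=0 .
\]
If $\tau_i=0$, then $b$ and $\theta u$ vanish on $D_i$, and hence so does $a$. Then $\theta/x$ preserves the local ring of $D_i$ and its maximal ideal. This contradicts the minimality of $n_i$.

\emph{All $n_i$ are positive, and $\tau_i$ has only simple zeros, at the corners.} Counting the zeros of $\tau_i$ gives $2+N\cdot D_i\ge c_i$ for $i\in I$. Put $N'=N-\sum_{i\in I}D_i$, which is effective and supported on the $D_i$ with $i\in I$. Let $c_i'$ be the number of neighbours of $i$ which lie in $I$. Then
\[
N'\cdot D_i\ge c_i-c_i'\ge0\quad(i\in I),\qquad N'\cdot D_i\ge0\quad(i\notin I).
\]
But $\sum m_i\,N'\cdot D_i=N'\cdot D=0$, so all these numbers vanish. Thus $I$ contains the neighbours of its elements, and it is the whole diagram. Moreover $2+N\cdot D_i=c_i$, which proves the claim.

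\emph{The inequality.} Since $D\le\mu N$, it suffices to show $\nu(v)\ge v(s)$. We may assume that the centre of $v$ on $S$ lies in $D$. If the centre is not a corner, then $b=\theta y$ is a unit at the centre. Hence $v(y)\ge0$ and $v(\partial y)=-v(s)$, as required.

Suppose that the centre is a corner $p$, with $D_i=\{x=0\}$ and $D_j=\{y=0\}$. Take $s=x^{n_i}y^{n_j}$. Then $\theta x=ax$ and $\theta y=by$, where $a,b$ are units because the zeros of $\tau_i,\tau_j$ are simple. Multiply \eqref{eq:div} by $s$ and evaluate at $p$. Since $\theta u$ vanishes at $p$ for every regular $u$, we obtain
\[
(m_i+n_i-1)\,a(p)+(m_j+n_j-1)\,b(p)=0 .
\]
So $a(p)/b(p)$ is a negative rational number, and $v(y)a-v(x)b$ is a unit. The function $f=x^{v(y)}/y^{v(x)}$ has $v(f)=0$ and
\[
\partial f=f\,\big(v(y)a-v(x)b\big)/s .
\]
Hence $v(\partial f)=-v(s)$.
\end{proof}

We now bound the poles of $\partial$ in terms of the given equation. Let $X$ be any model on which $(x_1,x_2)$ defines a morphism $\pi\colon X\to\PP^2$. Let $H$ be the pull-back of a line and $e=H^2=\deg\pi$. By Bertini's theorem, the preimage $C$ of a general line is smooth and irreducible. Let $g$ be its genus. Put
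\[
\Delta=\sum_{\Gamma\subset X}\nu(\Gamma)\,H\cdot\Gamma,\qquad
|f|=H\cdot(f)_\infty\quad(f\in F),
\]
where $(f)_\infty$ is the polar divisor. Thus $|f|$ is the degree of $f$ on $C$. None of these numbers depends on $X$.

\begin{lemma}\label{lem:Delta}
In case \eqref{eq:sys} we have $e=1$, $g=0$ and $\Delta\le d$. In case \eqref{eq:eq} we have $e\le d$, $2g-2\le d(d-3)$ and $\Delta\le d^2$.
\end{lemma}

\begin{proof}
In case \eqref{eq:sys} take $X=\PP^2$. Since $A_0\partial$ preserves $K[x_1,x_2]$, the affine curves contribute at most $\deg A_0$ to $\Delta$. Differentiating $1/x_1$ and $x_2/x_1$ shows that the line at infinity contributes at most $d-\deg A_0$.

In case \eqref{eq:eq}, the curve $C$ is the normalization of a plane section of $\Phi=0$. This gives $e\le d$, $|x_3|\le d$ and the bound for $g$.

Let $\Gamma$ be a curve with $H\cdot\Gamma>0$. It maps onto a curve $\Gamma_0\subset\PP^2$, with some ramification index $r$. Let $q\ge0$ be the order of the pole of $x_3$ along $\Gamma$. We have
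\[
\partial x_1=x_2,\quad\partial x_2=x_3,\quad
\partial(1/x_1)=-x_2/x_1^2,\quad\partial(x_2/x_1)=x_3/x_1-(x_2/x_1)^2 .
\]
Hence the derivative of a function regular along $\Gamma_0$ has a pole of order at most $q$ along $\Gamma$.

Take local coordinates $u_1,u_2$ at a general point of $\Gamma$, and $z_1,z_2$ at its image. Let $\partial_0$ be the extension of the derivation of $K$ with $\partial_0u_j=0$; it is regular at this point. Then
\[
\partial f=\partial_0f+f_{u_1}\partial u_1+f_{u_2}\partial u_2 .
\]
Apply this to $f=z_1,z_2$ and solve for the $\partial u_j$. The Jacobian vanishes to order $r-1$, so $\nu(\Gamma)\le q+r-1$. The ramification divisor of $\pi$ has class $K_X+3H$, and $K_X\cdot H=2g-2-e$. Therefore
\[
\Delta\le|x_3|+2g-2+2e\le d+d(d-3)+2d=d^2 .\qedhere
\]
\end{proof}

\section{Some estimates in the Picard lattice}\label{s:pic}

In this section we fix a Painlev\'e coordinate $(w,t)$ with surface $(S,D)$. We choose $X$ so that it also has a birational morphism $\sigma\colon X\to S$. The class $Z=\sigma_*H$ is nef. Put $L=Z\cdot D$. The first estimate uses the count of base points familiar from the Noether--Fano method.

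\begin{lemma}\label{lem:Z}
We have $1\le L\le\mu\Delta$ and
\[
L+2g-2-e\ge0,\qquad Z^2\le e+(L+2g-2-e)^2 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:key}, $\sigma^*D\le\mu\sum\nu(\Gamma)\Gamma$. Intersecting with the nef class $H$ gives $L\le\mu\Delta$.

Factor $\sigma$ into blow-ups, and let $E_j$ be the total transforms of the exceptional curves. Then
\[
H=\sigma^*Z-\sum r_jE_j,\qquad K_X=-\sigma^*D+\sum E_j,\qquad r_j=H\cdot E_j\ge0 .
\]
Hence $Z^2=e+\sum r_j^2$ and $\sum r_j=L+2g-2-e$, which gives the last two inequalities. Finally $Z^2>0$ and $D^2=0$, so $L\ne0$ by the Hodge index theorem.
\end{proof}

Let $h$ be the following class on a generic fibre of $\mathcal S$: the pull-back of a line for $P_{\rm I}$, and a fibre of $w$ otherwise. Put $\ell=h\cdot D$. By adjunction, $(h^2,\ell)=(1,3)$ for $P_{\rm I}$ and $(h^2,\ell)=(0,2)$ otherwise. Also $h\cdot D_i\ge0$ for all $i$.

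\begin{lemma}\label{lem:lattice}
There is $\lambda\in M$ such that
\[
Z\cdot T_\lambda h\le\frac{3Z^2}{2L}+\frac{19L}{\mu}.
\]
\end{lemma}

\begin{proof}
The space $V=(D^\perp/\mathbb ZD)\otimes\mathbb R$ is Euclidean for $\langle\xi,\eta\rangle=-\xi\cdot\eta$. It is the orthogonal sum of $M\otimes\mathbb R$ and the span $V_R$ of the $D_i$. Put $\xi=Z/L-T_\lambda h/\ell$, so that $\xi\cdot D=0$. Since $T_\lambda$ is an isometry, expanding $\xi^2$ gives
\begin{equation}\label{eq:quad}
Z\cdot T_\lambda h=\frac\ell2\left(\frac{Z^2}{L}+L\Big(\frac{h^2}{\ell^2}+\|\xi\|^2\Big)\right).
\end{equation}
In $V$ we have $\xi=(Z/L-h/\ell)-\lambda$. So we can choose $\lambda$ such that the component of $\xi$ in $M\otimes\mathbb R$ has squared length at most $\rho_2$.

Number the components so that $m_0=1$. The $D_i$ with $i\neq0$ are then simple roots of $V_R$. For $A=Z$ or $A=h$, define $p_A\in V_R$ by
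\[
\langle p_A,D_i\rangle=\frac{A\cdot D_i}{A\cdot D}\qquad(i\ne0).
\]
These numbers are nonnegative, and $\sum_{i\ne0}m_i\langle p_A,D_i\rangle\le1$ because $A\cdot D_0\ge0$. Thus $p_A$ lies in the simplex with vertices $0$ and $\varpi_i/m_i$, and $\|p_A\|^2\le\rho_1$. The component of $\xi$ in $V_R$ is $p_h-p_Z$. Dominant vectors have nonnegative inner product, so its squared length is at most $2\rho_1$.

Hence $\|\xi\|^2\le2\rho_1+\rho_2$. For the eight columns of \eqref{eq:table}, the number
\[
\frac{\mu\ell}{2}\Big(\frac{h^2}{\ell^2}+2\rho_1+\rho_2\Big)
\]
equals $6,7,8,9,8,10,14,19$ respectively. The lemma now follows from \eqref{eq:quad}.
\end{proof}

For special parameters a B\"acklund transformation need not act on $\Pic S$ as $T_\lambda$. The next lemma shows that this can only help.

\begin{lemma}\label{lem:special}
For every $\lambda\in M$ there is a Painlev\'e coordinate $(w_\lambda,t_\lambda)$ on $F$ with $|w_\lambda|\le Z\cdot T_\lambda h$.
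\end{lemma}

\begin{proof}
It suffices to find a coordinate whose polar divisor on $S$ is bounded by an effective divisor $G$ of class $T_\lambda h$. Then $|w_\lambda|\le H\cdot\sigma^*G=Z\cdot T_\lambda h$.

For $P_{\rm I}$ we have $\lambda=0$. Take $w$ itself, and for $G$ the pull-back of the line at infinity.

In the other cases let $W$ be the pull-back of $w$ by the transformation in Theorem~\ref{thm:OS}(c), viewed as a rational function on the smooth total space $\mathcal S$. It is regular at the generic point of every fibre. Its restriction $w_\lambda$ to $S$ belongs to a Painlev\'e coordinate. The divisor $(W)_\infty$ contains no fibre, so it cuts out on $S$ an effective divisor $G$, which bounds the poles of $w_\lambda$. The class of $G$ is the same as on a generic fibre, where it is $T_\lambda h$.
\end{proof}

\section{The equivalence}\label{s:main}

We solve the problem in four steps.
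\begin{enumerate}\itemsep=0pt
\item Some Painlev\'e coordinate has bounded degree.
\item All Painlev\'e coordinates have the same surface.
\item There are only countably many of them, and so they are algebraic over $k$.
\item Their existence is decided by differential elimination.
\end{enumerate}

\noindent Step 1:

\begin{lemma}\label{lem:bound}
If $F$ has a Painlev\'e coordinate, then it has one with $w=P/Q$, where $P,Q$ are polynomials in the $x_i$ over $K$ of degree at most $28d$ in case \eqref{eq:sys}, and at most $35d^4$ in case \eqref{eq:eq}.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:Z}--\ref{lem:special} there is a coordinate with
\[
|w|\le\frac{3Z^2}{2L}+19\Delta,\qquad1\le L\le6\Delta .
\]
We insert the bounds of Lemma~\ref{lem:Delta}.

In case \eqref{eq:sys} we have $L\ge3$ and $Z^2\le1+(L-3)^2\le L^2$. Hence $|w|\le9d+19d=28d$. Here $|w|$ is the degree of the rational function $w(x_1,x_2)$, so this case is finished.

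In case \eqref{eq:eq} we have $Z^2\le d+(L+d^2)^2$. Hence $Z^2/L\le d+6d^2+2d^2+d^4\le10d^4$, and $|w|\le34d^4$. It remains to write $w$ as a quotient. Put
\[
\Phi(x_1,x_2,T)=(T-x_3)\sum_{i<e}\varphi_iT^i\quad\text{in }F[T],
\]
where the $\varphi_i$ are polynomials in $x_1,x_2,x_3$ of degree less than $d$. With traces taken from $F$ to $K(x_1,x_2)$, Lagrange's formula reads
\[
w\,\Phi_{x_3}=\sum_{i<e}\Tr(w\varphi_i)\,x_3^i .
\]
Let $G$ be the least effective divisor on $X$ which bounds the poles of $x_1,x_2,x_3$. Then $H\cdot G\le d$. The poles of all the traces are bounded by $\pi_*\big((w)_\infty+(d-1)G\big)$, whose degree is at most $|w|+d(d-1)$. So the traces have a common denominator, and numerators, of at most this degree. We obtain $P,Q$ of degree at most $|w|+d^2\le35d^4$.
\end{proof}

\noindent Step 2:

\begin{lemma}\label{lem:unique}
Let $(S,D)$ and $(\tilde S,\tilde D)$ be attached to two Painlev\'e coordinates on $F$. The birational map $S\dashrightarrow\tilde S$ is an isomorphism and carries $D$ to $\tilde D$. In particular the two coordinates have the same type.
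\end{lemma}

\begin{proof}
Take a model $X$ with birational morphisms $\sigma$ to $S$ and $\tilde\sigma$ to $\tilde S$. By Proposition~\ref{prop:key}, every component of $\sigma^*D$ has $\nu>0$. Since $\partial$ is regular outside $\tilde D$, such a curve is either contracted by $\tilde\sigma$ or mapped onto a component of $\tilde D$. In both cases it is orthogonal to $\tilde\sigma^*\tilde D$.

Thus $\sigma^*D$ and $\tilde\sigma^*\tilde D$ are orthogonal effective classes of square zero. They are proportional by the Hodge index theorem. Both are primitive, since a $(-1)$-curve has degree one on an anticanonical divisor. Hence they are equal in $\Pic X$.

It follows that the relative canonical divisors of $\sigma$ and $\tilde\sigma$ are linearly equivalent. An effective exceptional divisor is the only member of its linear system, so they coincide. Their supports are the exceptional loci. Therefore $\sigma$ and $\tilde\sigma$ contract the same curves, and $S\cong\tilde S$. The components of $D$ are exactly the curves on $S$ with $\nu>0$, so $D$ corresponds to $\tilde D$.
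\end{proof}

\noindent Step 3:

\begin{lemma}\label{lem:count}
For any $K$, the field $F_K$ has at most countably many Painlev\'e coordinates.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique} we may fix $S$ and the type. Each coordinate determines a class in the countable group $\Pic S$, namely the pull-back of $\OO(1)$ under the morphism in Theorem~\ref{thm:OS}(b). We show that each class comes from only finitely many coordinates.

Let $(w,t)$ and $(\tilde w,\tilde t)$ have the same class. Then $\tilde w$ is a M\"obius transform of $w$ over $K$. Except for $P_{\rm I}$, this is because the class defines a complete pencil. For $P_{\rm I}$, the two morphisms to $\PP^2$ differ by a projective transformation. It preserves the line at infinity, which is the only curve of the plane with $\nu>0$. So $\tilde w$ and its derivative are both affine functions of $(w,w_t)$, and this forces $\tilde w$ to be free of $w_t$.

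Under such a change, the coefficient of $w_t^2$ in the equation transforms as an affine connection on the $w$-line. So its poles are preserved. They are $\{\infty\}$ for $P_{\rm I},P_{\rm II}$, $\{0,\infty\}$ for $P_{\rm III},P_{\rm IV}$, $\{0,1,\infty\}$ for $P_{\rm V}$, and $\{0,1,t,\infty\}$ for $P_{\rm VI}$. These points can be labelled in only finitely many ways, so we may assume that the two coordinates label them alike. We now compare coefficients.

\emph{The equation $P_{\rm VI}$.} Here $\tilde w=w$ and $\tilde t=t$.

\emph{The equation $P_{\rm V}$.} Here $\tilde w=w$. Put $\vartheta=t\,d/dt$ and $\varepsilon=\vartheta\tilde t/\tilde t$. Written in terms of $\vartheta$, the equation has no term linear in $\vartheta w$. This forces $\varepsilon$ to be constant. The pole of the last term at $w=1$ gives $\varepsilon^2\tilde t^2=t^2$. So $\tilde t/t$ is constant, $\varepsilon=1$ and $\tilde t=\pm t$.

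\emph{The equation $P_{\rm III}$.} Here $\tilde w=aw$ with $a\in K$, and the equation reads
\[
\vartheta(\vartheta w/w)=\alpha tw+\beta t/w+\gamma t^2w^2+\delta t^2/w^2 .
\]
Again $\varepsilon$ is constant. The highest and lowest powers of $w$ give $\varepsilon^2(a\tilde t)^i=t^i$ and $\varepsilon^2(\tilde t/a)^j=t^j$, with $i,j\in\{1,2\}$ depending on the type. So $\tilde t/t$ is constant and $\varepsilon=1$. Only finitely many pairs $(a,\tilde t)$ remain.

\emph{The equations $P_{\rm I},P_{\rm II},P_{\rm IV}$.} Here $\tilde w=aw+b$, with $b=0$ for $P_{\rm IV}$. Put $c=d\tilde t/dt$. The terms linear in $w_t$ give $2a_t/a=c_t/c$ for $P_{\rm I},P_{\rm II}$, and $a_t/a=c_t/c$ for $P_{\rm IV}$. The highest power of $w$ gives $ac^2=1$ for $P_{\rm I}$, and $a^2c^2=1$ for the other two. So $a$ and $c$ are constant. For $P_{\rm I},P_{\rm II}$ the next power of $w$ gives $b=0$. The terms $t$, $tw$, $4tw^2$ then give $\tilde t=ct$ with $c^5=1$, $c^3=1$, $c^4=1$ respectively.
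\end{proof}

\begin{lemma}\label{lem:alg}
Let $\bar k$ be the algebraic closure of $k$ in $K$. Every Painlev\'e coordinate on $F_K$ has $w\in F_{\bar k}$ and $t\in\bar k$, and its parameters lie in $\bar k$.
\end{lemma}

\begin{proof}
Take uncountably many copies $K_\iota$ of $K$. Their tensor product over $\bar k$ is a differential domain. Let $K'$ be the algebraic closure of its field of fractions. Each copy of $(w,t)$ is a Painlev\'e coordinate on $F_{K'}$. By Lemma~\ref{lem:count} two of them coincide, say those from $K_1$ and $K_2$. Their parameters coincide as well, since they can be read off from $w_{tt}\in K'(w,w_t)$. By linear disjointness, $K_1\cap K_2=\bar k$ and $F_{K_1}\cap F_{K_2}=F_{\bar k}$.
\end{proof}

\noindent Step 4:

\medskip
We use Seidenberg's elimination theorem \cite{Se} in the following form (see also \cite{Ma}). Every first order formula in the language of differential fields can be effectively converted into a formula without quantifiers, which is equivalent to it in all differentially closed fields of characteristic zero. Such fields are algebraically closed, and every differential field of characteristic zero embeds in one.

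We call $k$ \emph{computable} if its field operations, its derivation and the test for equality are effective. Examples are $\overline{\mathbb Q}(z)$ and $\overline{\mathbb Q}(z,e^z)$. We arrive at the main result.

\begin{theorem}[The equivalence problem]\label{thm:main}
Consider a system \eqref{eq:sys} or an equation \eqref{eq:eq} over a differential field $k$ of characteristic zero. Put $B=28d$ in the first case and $B=35d^4$ in the second.
\begin{enumerate}
\item[\rm(1)] It is birationally equivalent to a Painlev\'e equation if and only if there is a Painlev\'e coordinate $(P/Q,t)$ with $t\in\bar k$ and with polynomials $P,Q$ over $\bar k$ of degree at most $B$. The type of the Painlev\'e equation is unique.
\item[\rm(2)] For each $d$ and each type one can compute a necessary and sufficient condition for equivalence. It is a finite Boolean combination of differential polynomial equations over $\mathbb Q$ in the coefficients of the given equation.
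\item[\rm(3)] If $k$ is computable, there is an algorithm which decides equivalence and, when it holds, returns the type, the parameters, $t$ and $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemmas~\ref{lem:bound}, \ref{lem:unique} and \ref{lem:alg}.

For (2), let $K\supset k$ be differentially closed and fix a type. Take as unknowns in $K$ the coefficients of two polynomials $P,Q$ of degree at most $B$, the element $t$, and the parameters. Let $\Sigma$ be the plane in case \eqref{eq:sys}, and the surface $\Phi=0$ in case \eqref{eq:eq}. Let $\Sigma^\circ$ be the subset where $QA_0\neq0$, respectively $Q\Phi_{x_3}\ne0$. On $\Sigma^\circ$, the derivatives of $w=P/Q$ are explicit rational expressions in the $x_i$, the unknowns, the coefficients of the equation, and derivatives of the last two. The pair $(w,t)$ is a Painlev\'e coordinate exactly when the following hold.
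\begin{enumerate}\itemsep=0pt
\item[(i)] $\partial t\ne0$, the parameters are constant, and $\Sigma^\circ$ is not empty.
\item[(ii)] The set $Y$ of points of $K^2$ with exactly one preimage under $(w,\partial w)\colon\Sigma^\circ\to K^2$ is Zariski dense.
\item[(iii)] The Painlev\'e equation for $w$, with denominators cleared, holds at every point of $\Sigma^\circ$.
\end{enumerate}
Indeed, in characteristic zero (ii) says that $(w,\partial w)$ is birational. Conditions (i) and (iii) are first order. So is (ii): a constructible set $Y$ is dense if and only if three of its translates cover $K^2$, because three general translates of a plane curve have no common point.

By (1), equivalence to the chosen type is thus expressed by a first order formula in the coefficients of the equation. Elimination of quantifiers gives (2).

For (3), evaluate the conditions in (2) for the eight types. If one of them holds, pass to a computable algebraic closure $\bar k$ \cite{Ra}. The derivation extends effectively to $\bar k$, by differentiating any polynomial over $k$ of which a given element is a simple root. Enumerate the values of the unknowns in $\bar k$, and test (i)--(iii) in their quantifier-free form. By (1) the search terminates.
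\end{proof}

No claim is made about the efficiency of this algorithm. For an equation whose space of initial conditions is easily found, the procedure of \cite{DFLS,DFS} remains the practical method.

\appendix
\section{The order of the bound}\label{s:app}

We have not tried to optimize the constant $28$ or the bound $35d^4$. For systems, however, the order of growth is the right one.

\begin{proposition}
For every $j\ge1$ there is a polynomial system \eqref{eq:sys} over $\mathbb Q(t)$, of degree $d=3j-1$, which is equivalent to $P_{\rm I}$ and all of whose Painlev\'e coordinates have degree $(d+1)/3$.
\end{proposition}

\begin{proof}
In $P_{\rm I}$ put $x_1=w_t$ and $x_2=w+w_t^j$. We obtain
\[
x_1'=6(x_2-x_1^j)^2+t,\qquad
x_2'=x_1+jx_1^{j-1}\big(6(x_2-x_1^j)^2+t\big),
\]
which has degree $3j-1$. The coordinate $w=x_2-x_1^j$ has degree $j$.

Let $(\tilde w,\tilde t)$ be another coordinate, and let $h,\tilde h\in\Pic S$ be the two pull-backs of a line. By Lemma~\ref{lem:unique}, and since $E_8^{(1)}$ has no nontrivial diagram automorphism, we have $\tilde h\cdot D_i=h\cdot D_i$ for all $i$. As $M=0$, the difference $\tilde h-h$ is a multiple of $D$. It vanishes because $\tilde h^2=h^2$ and $h\cdot D=3$. The proof of Lemma~\ref{lem:count} now shows that $\tilde w$ is a constant multiple of $w$.
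\end{proof}

\end{document}
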